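\documentclass[a4paper,11pt]{article}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,cite,hyperref}
\def\Mpl{M_{\rm P}}
\def\Tb{\bar\Theta}
\def\reff{\rho_{\rm eff}}
\def\eeq{\varepsilon_{\rm eq}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\textbf{Einstein Gravity without Vacuum Energy\\[2mm] from Constraints}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hell and Sasaki have shown that a scalar without a kinetic term can make the expansion of the Universe independent of the cosmological constant. In their model, minimally coupled matter drops out too, and the Planck mass runs away. We construct a theory of constrained scalars on a preferred foliation that has neither problem. Matter is minimally coupled, the Planck mass is constant, and the nonlinear solutions do not depend on the bare cosmological constant. The free initial data are those of general relativity, with no scalar mode and no new integration constant. We show that every Friedmann law $H(\varepsilon,p,c_s^2)$ that ignores vacuum energy and follows from a local action with minimal coupling has the form found in this theory. For an explicit action with two parameters, one of them matched to the density at matter--radiation equality, every flat Friedmann solution is exactly $\Lambda$CDM. Its inhomogeneous perturbations agree with general relativity through second order, and isolated systems obey the Einstein equations exactly. Finally, on a three-torus with ordinary matter, we prove that the four-volume of every solution grows at the de Sitter rate fixed by the action for as long as the solution exists. No symmetry or smallness is assumed.
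\end{abstract}

\tableofcontents

\section{Introduction}

Vacuum energy should curve space-time far more strongly than is observed \cite{Weinberg}. This raises an old question: \textit{Can gravity ignore the vacuum and still respond to matter as Einstein's theory does?}

Several partial answers are known. In self-tuning models, an evolving scalar absorbs the vacuum energy \cite{FabFour}. The well-tempered versions allow matter to gravitate \cite{AL}, but the expansion then depends on the initial data of a new propagating field. Unimodular gravity keeps the Einstein equations and turns the cosmological constant into an arbitrary initial condition \cite{HT}. Sequestering \cite{KP,KPSZ} and its recent higher-dimensional relative \cite{KMP} fix the residual curvature by constraints on the whole four-dimensional history. Theories with a preferred foliation can reproduce a chosen expansion history \cite{VCDM,YYS}, but that history changes when the vacuum energy does.

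A more direct idea is to let the enthalpy $\varepsilon+p$, which vanishes for the vacuum, drive the expansion. Carroll and Mersini considered the law $H^2\propto\varepsilon+p$ and noted that they had no theory which gives it \cite{CM}. Afshordi obtained it from the gravitational aether equations \cite{Aether}. He gave up the action principle, and radiation gravitates too strongly in that theory by a factor $4/3$.

Hell and Sasaki recently approached the problem with a constrained scalar $\sigma$, which imposes $R=m^2/\xi$ for any cosmological constant $\Lambda$ \cite{HS}. The late-time Hubble parameter is then set by the action, with no condition on the future. However, minimally coupled matter has no effect on the expansion. With the non-minimal coupling studied in \cite{HS}, dust still has none, while the vacuum energy of matter gravitates again. In addition, the squared Planck mass $\Mpl^2+\xi\sigma^2$ generically grows like the scale factor, and the scalar mode is tachyonic at late times. Reproducing $\Lambda$CDM and passing post-Newtonian tests were left open.

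In this work, we achieve both while keeping the independence of $\Lambda$. The main change is that the constraint acts on the volume of a foliation rather than on the Ricci scalar. The vacuum energy is then cancelled on every slice, without relaxation towards an attractor and without additional initial data. This allows us to treat inhomogeneous space-times nonlinearly. To our knowledge, no earlier action has these properties together with a normal response to minimally coupled matter.

We present the theory in Section 2. In Section 3, we derive its Friedmann law, prove that its form is unique, and solve it. Section 4 treats the degrees of freedom and the perturbations. Sections 5 and 6 contain the nonlinear results, and Section 7 discusses the limitations.

\textsc{\textbf{Conventions:}} The signature is $(-+++)$. The slices have unit normal $n^\mu$, lapse $N>0$, shift $N^i$, metric $\gamma_{ij}$, derivative $D_i$, Laplacian $\Delta$ and scalar curvature $\mathcal R$. We write
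\[
K_{ij}=\frac{1}{2N}\left(\dot\gamma_{ij}-D_iN_j-D_jN_i\right)=A_{ij}+\frac13K\gamma_{ij},\qquad A^2=A_{ij}A^{ij}.
\]
For matter, $\varepsilon=T_{\mu\nu}n^\mu n^\nu$, $J_i=-T_{i\mu}n^\mu$ and $p=\gamma^{ij}T_{ij}/3$. Brackets $\langle\,\cdot\,\rangle$ denote the volume average on a slice. All fields are smooth, and the slices are closed and connected except in Section 5.

\section{The theory of two constrained scalars}

Let $V$ be the volume of a slice and $U$ the rate at which four-volume is swept out,
\begin{equation}
V=\int d^3x\sqrt\gamma,\qquad U=\int d^3x\,N\sqrt\gamma .
\end{equation}
We introduce two scalars $\Theta(t)$ and $\tau(t)$, constant on each slice, with the action
\begin{equation}\label{action}
\begin{split}
S={}&\frac{\Mpl^2}{2}\int dt\,d^3x\,N\sqrt\gamma\left(A^2+\mathcal R-2\Lambda\right)\\
&+\int dt\left\{\Theta\left[U-\frac{d}{dt}(V\tau)\right]-Vh(\tau)\dot\tau\right\}+S_m .
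\end{split}
\end{equation}
Here $S_m$ is any generally covariant matter action, coupled only to $g_{\mu\nu}$. The function $h$ is defined on an interval of positive $\tau$, where $h>0$ and $dh/d\tau<0$. We denote its inverse by $\tau(h)$, and set $\tau_h=d\tau/dh$.

Up to boundary terms, the theory has the equivalent local form
\begin{equation}
\begin{split}
S=\int d^4x\sqrt{-g}\Big[&\frac{\Mpl^2}{2}(R-2\Lambda)+\frac{\Mpl^2}{3}K^2+\Theta\big(1-\nabla_\mu(\tau n^\mu)\big)\\
&-h(\tau)n^\mu\partial_\mu\tau+Y^iD_i\Theta+Z^iD_i\tau\Big]+S_m .
\end{split}
\end{equation}
The multipliers $Y^i$ and $Z^i$ make the scalars spatially constant, and therefore drop out of the metric equations. The non-constant parts of the scalar equations only determine the divergences of $NY^i$ and $NZ^i$.

The separate ingredients are known. The first line of (\ref{action}) is low-energy Ho\v rava gravity at $\lambda=1/3$ \cite{Horava,BRS}. The term with $h$ is of cuscuton type \cite{cuscuton}, and vector multipliers are used in this way in \cite{VCDM}. The field $\Theta$ is conjugate to the four-volume, as in \cite{HT}. There the four-volume is a free variable, whereas here it is tied to $V\tau$.

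Under the shift
\begin{equation}
\Lambda\to\Lambda+c/\Mpl^2,\qquad \Theta\to\Theta+c,
\end{equation}
the Lagrangian changes by $-c\,d(V\tau)/dt$. Therefore, \textit{the set of solutions for the metric and matter is the same for every $\Lambda$.} Only $\Tb=\Theta-\Mpl^2\Lambda$ enters the equations. From now on, we include any constant vacuum energy of matter in $\Lambda$.

\subsection{The field equations}

The action is invariant under reparametrizations of $t$. After varying it, we choose $\langle N\rangle=U/V=1$ and define $H=\dot V/(3V)$. The variations with respect to $\Theta$ and $\tau$ give
\begin{align}
3H\tau+\dot\tau&=1,\label{clock}\\
\dot{\Tb}&=-3Hh.\label{firstlaw}
\end{align}
Together they imply $\tau\dot{\Tb}-h\dot\tau=-h$.

The metric equations are $\Mpl^2G_{\mu\nu}=T_{\mu\nu}+X_{\mu\nu}$, where $X_{\mu\nu}$ is the stress tensor of
\begin{equation}\label{SX}
S_X=\int dt\,d^3x\sqrt\gamma\left[N\left(\frac{\Mpl^2}{3}K^2+\Tb\right)+\tau\dot{\Tb}-h\dot\tau\right].
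\end{equation}
Since $N\sqrt\gamma K=\partial_t\sqrt\gamma-\partial_i(\sqrt\gamma N^i)$, this depends on $\gamma_{ij}$ only through $\sqrt\gamma$. Hence $X_{\mu\nu}$ has no anisotropic stress, and
\[
\delta S_X=\int dt\,d^3x\left(-\sqrt\gamma\,\varepsilon_X\,\delta N+\sqrt\gamma\,J^X_i\,\delta N^i+Np_X\,\delta\sqrt\gamma\right).
\]
Carrying out the variations, we find
\begin{equation}\label{Xcomp}
\varepsilon_X=\frac{\Mpl^2}{3}K^2-\Tb,\qquad
J^X_i=\frac{2\Mpl^2}{3}D_iK,\qquad
\varepsilon_X+p_X=-\frac{2\Mpl^2}{3}n^\mu\partial_\mu K-\frac hN .
\end{equation}
The Hamiltonian and momentum constraints become
\begin{equation}\label{constraints}
\frac{\Mpl^2}{2}\left(\mathcal R-A^2\right)+\Tb=\varepsilon,\qquad \Mpl^2D^jA_{ij}=-J_i .
\end{equation}
The remaining trace equation is the Raychaudhuri equation,
\begin{equation}
n^\mu\partial_\mu K=\frac{\Delta N}{N}-A^2-\frac{K^2}{3}-\frac{\varepsilon+3p+\varepsilon_X+3p_X}{2\Mpl^2}.
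\end{equation}
When we insert (\ref{Xcomp}), all terms containing $K$ cancel, leaving
\begin{equation}\label{lapse}
LN=\frac{3h}{2\Mpl^2},\qquad L=-\Delta+A^2+\frac{\varepsilon+3p+2\Tb}{2\Mpl^2}.
\end{equation}

\subsection{The mean curvature}

The Bianchi identity and the matter equations imply $\nabla^\mu X_{\mu\nu}=0$. The normal component reads
\begin{equation}
n^\mu\partial_\mu\varepsilon_X+K(\varepsilon_X+p_X)+N^{-2}D^i\left(N^2J^X_i\right)=0 .
\end{equation}
With (\ref{Xcomp}) and (\ref{firstlaw}), this becomes
\begin{equation}\label{Keq}
D^i\left(N^2D_iK\right)=\frac{3h}{2\Mpl^2}N\,(K-3H).
\end{equation}
Multiply by $K-3H$ and integrate over the slice. The left side is non-positive and the right side is non-negative, so $K=3H$ everywhere. Thus \textit{the slices of every solution have constant mean curvature}, a property familiar from the cuscuton and Ho\v rava theories \cite{AfshordiHL}.

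The metric equations now take the exact form
\begin{equation}\label{Einstein}
\Mpl^2G_{\mu\nu}=T_{\mu\nu}-\reff(t)\,g_{\mu\nu}+\frac{q(t)}{N}\left(g_{\mu\nu}+n_\mu n_\nu\right),
\end{equation}
where
\begin{equation}\label{rhoq}
\reff=3\Mpl^2H^2-\Tb,\qquad q=-h-2\Mpl^2\dot H,\qquad \dot\rho_{\rm eff}=-3Hq .
\end{equation}
The theory is equivalent to these equations together with $K=3H$, (\ref{clock}) and (\ref{firstlaw}). Its whole departure from general relativity is carried by the two functions of time $\reff$ and $q$.

\section{The homogeneous Universe}

\subsection{The Hubble parameter}

For a spatially flat, homogeneous and isotropic metric, (\ref{constraints}) and (\ref{lapse}) give
\begin{equation}\label{hom}
\Tb=\varepsilon,\qquad h(\tau)=\varepsilon+p .
\end{equation}
Both scalars are fixed algebraically by the matter, and (\ref{firstlaw}) is the continuity equation. For a fluid with $c_s^2=dp/d\varepsilon$ we have $\dot h=-3H(1+c_s^2)h$, so (\ref{clock}) yields
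\begin{equation}\label{law}
\frac{1}{3H}=\tau(h)-(1+c_s^2)\,h\,\tau_h(h),\qquad h=\varepsilon+p .
\end{equation}
This replaces the Friedmann equation. It contains no integration constant, and it gives a finite positive $H$ whenever $c_s^2\geq-1$.

\subsection{The uniqueness of the Friedmann law}

We now show that the form (\ref{law}) is not particular to our action. Consider any theory whose flat homogeneous reduction is
\begin{equation}
S=S_g[a,N,\varphi]-\int dt\,Na^3\varepsilon(a).
\end{equation}
Here $S_g$ is local in time and reparametrization invariant, $\varphi$ denotes any further fields, and the last term is a minimally coupled fluid. We make two assumptions.
\begin{enumerate}
\item[(i)] For an open set of functions $\varepsilon(a)$, there are expanding solutions obeying a smooth law $H=H(\varepsilon,p,c_s^2)$, which is unchanged when a vacuum energy is added.
\item[(ii)] Each compactly supported variation of $\varepsilon(a)$ has a retarded and an advanced linearized solution that obey this law.
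\end{enumerate}
The second assumption is automatic if all fields are fixed locally by the matter, as in (\ref{hom}).

Take $x=\ln a$ as time, so that the lapse is $u=1/H$, and let a prime denote $d/dx$. Then $\varepsilon+p=-\varepsilon'/3$ and $1+c_s^2=-\varepsilon''/(3\varepsilon')$. Assumption (i) therefore means $u=u(\varepsilon',\varepsilon'')$. We denote the two partial derivatives by $u_1$ and $u_2$.

The equations of motion include $\delta S_g/\delta u=e^{3x}\varepsilon$ and $\delta S_g/\delta\varphi=0$. Their linearization is formally self-adjoint, which is the Helmholtz condition \cite{Olver}. Pair the retarded solution for $\delta\varepsilon=f_1$ with the advanced solution for $\delta\varepsilon=f_2$. One of them vanishes at each end, so there are no boundary terms, and
\begin{equation}
\int dx\,e^{3x}f_1\left(u_1f_2'+u_2f_2''\right)=\int dx\,e^{3x}f_2\left(u_1f_1'+u_2f_1''\right).
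\end{equation}
After an integration by parts, this reads
\begin{equation}
\int dx\left[e^{3x}u_1-\left(e^{3x}u_2\right)'\right]\left(f_1f_2'-f_2f_1'\right)=0 .
\end{equation}
For $f_2=xf_1$, the last factor is $f_1^2$. Since $f_1$ is arbitrary, the square bracket vanishes:
\begin{equation}
u_1=3u_2+u_{12}\,\varepsilon''+u_{22}\,\varepsilon''' .
\end{equation}
The value of $\varepsilon'''$ can be varied independently, so $u_{22}=0$ and $u=B(\varepsilon')+C(\varepsilon')\varepsilon''$. The remaining condition is $dB/d\varepsilon'=3C$. With $\tau=B/3$ we obtain $u=3\tau+d\tau/dx$, which is (\ref{law}).

Hence \textit{every law satisfying (i) and (ii) has the form (\ref{law}) for some function $\tau(h)$.} The action (\ref{action}) realizes all such laws with $h>0$, $\tau>0$ and $\tau_h<0$.

Two consequences follow. First, a law that depends only on $\varepsilon$ and $p$ must have $\tau_h=0$, so $H$ is constant and matter has no effect. This is the behavior of the de Sitter solution of \cite{HS}. In particular, no such action gives the law $H^2\propto\varepsilon+p$ of \cite{CM,Aether}.

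Second, if $\tau(h)$ is smooth at $h=0$, then dust gives $1/(3H)=\tau(0)+O(h^2)$ and does not gravitate at first order. A term $h\ln h$ is needed to avoid this, and it appears in the solutions below.

\subsection{The solutions}

\subsubsection*{$\diamond$ Case 1: Exact $\Lambda$CDM}

Choose two positive constants $\rho_*=3\Mpl^2H_*^2$ and $\eeq$. For $y>0$, define
\begin{equation}
\varepsilon_0(y)=y+\frac{y^{4/3}}{\eeq^{1/3}},\qquad \mathcal H(y)=\sqrt{\frac{\rho_*+\varepsilon_0(y)}{3\Mpl^2}} .
\end{equation}
We specify $h(\tau)$ parametrically by
\begin{equation}\label{model}
h=y\frac{d\varepsilon_0}{dy},\qquad
\tau=\int_0^1\frac{ds}{3\mathcal H(y/s)}=y\int_y^\infty\frac{d\tilde y}{3\tilde y^2\,\mathcal H(\tilde y)} .
\end{equation}
As $y$ runs from $0$ to $\infty$, $h$ increases from $0$ to $\infty$ and $\tau$ decreases from $\tau_*=1/(3H_*)$ to $0$. So $h(\tau)$ is admissible. The second expression for $\tau$ gives
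\begin{equation}\label{ident}
\tau-y\frac{d\tau}{dy}=\frac{1}{3\mathcal H(y)} .
\end{equation}

Let the matter be dust and radiation, with densities $\varepsilon_m$ and $\varepsilon_r$ that are equal when $\varepsilon_m=\eeq$. Then (\ref{hom}) forces $y=\varepsilon_m$, so that $\dot y=-3Hy$. Equations (\ref{clock}) and (\ref{ident}) give $H=\mathcal H(y)$, that is,
\begin{equation}\label{LCDM}
3\Mpl^2H^2=\varepsilon_m+\varepsilon_r+\rho_*,\qquad \reff=\rho_*,\qquad q=0 .
\end{equation}
Conversely, (\ref{hom}) and (\ref{LCDM}) solve all equations. Thus \textit{every flat Friedmann solution with this matter is exactly $\Lambda$CDM at all times, for either sign and any size of $\Lambda$.} The same proof applies to any other adiabatic thermal history $\varepsilon_0(y)$, with $y\propto a^{-3}$, for which $h$ is positive and increasing.

\subsubsection*{$\diamond$ Case 2: The one-parameter theory}

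For $\eeq\to\infty$, the action contains no information about the matter, and (\ref{model}) becomes
\begin{equation}\label{dust}
h=\frac{\rho_*}{\sinh^2\theta},\qquad \tau=\frac{1}{3H_*}\left(\coth\theta-\frac{\theta}{\sinh^2\theta}\right),\qquad \theta>0 .
\end{equation}
Any dust now obeys the standard Friedmann equation exactly. For $h\gg\rho_*$ we have $\tau\simeq\frac29\sqrt{3\Mpl^2/h}$, and (\ref{law}) gives, for any fluid,
\begin{equation}
3\Mpl^2H^2=\frac{9\,(\varepsilon+p)}{(3+c_s^2)^2}.
\end{equation}
For dust and radiation, put $r=4\varepsilon_r/(3h)\in[0,1]$. Then $c_s^2=r/3$ and $\varepsilon=h(1-r/4)$, so
\begin{equation}
\frac{3\Mpl^2H^2}{\varepsilon}=\frac{1}{(1-r/4)(1+r/9)^2}.
\end{equation}
This increases from $1$ for dust to $27/25$ for radiation. With no matching at all, the excess is at most $8\%$, compared with $33\%$ in \cite{Aether}.

The number $27/25$ is universal. If a law (\ref{law}) is exact for dust, its $\tau$ differs from (\ref{dust}) by a solution of $\tau-h\tau_h=0$, that is, by $ch$. For radiation this adds $-ch/3$ to $1/(3H)$, so $H\to0$ at high density unless $c=0$. Therefore no law satisfying (i) and (ii) is exact for both pure dust and pure radiation. Some matching, like that of $\eeq$ in Case 1, is necessary for exactness.

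\subsubsection*{$\diamond$ Case 3: A change of the vacuum}

Suppose that the vacuum energy decreases at a rate $Q(t)\geq0$, and that the energy goes into a barotropic fluid with $c_s^2\geq0$. Then $\dot h=(1+c_s^2)(Q-3Hh)$, and (\ref{clock}) gives
\begin{equation}
3H=\frac{1+(1+c_s^2)|\tau_h|\,Q}{\tau+(1+c_s^2)|\tau_h|\,h}.
\end{equation}
The Hubble parameter is finite and positive during the transition. The law (\ref{law}) holds again as soon as $Q$ vanishes, whatever the new vacuum energy is.

\subsubsection*{$\diamond$ Case 4: Phantom crossing}

Case 1 used only that $\mathcal H(y)$ is positive and increasing. We may therefore replace $\rho_*$ in $\mathcal H$ by
\begin{equation}
\reff(y)=\rho_*+b\,y\,e^{-y/y_c},\qquad 0<b<e^2 .
\end{equation}
The equation of state of this dark energy satisfies $1+w=d\ln\reff/d\ln y$. It has $w<-1$ for $y>y_c$ and $w>-1$ afterwards, again for every $\Lambda$.

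\section{Degrees of freedom}

\subsection{The initial data}

The constraints (\ref{constraints}) are those of general relativity on a slice of constant mean curvature, with the single number $\Tb$ in place of $\Mpl^2K^2/3-\rho_*$. We show that a solution $(\gamma_{ij},A_{ij},\Tb,\text{matter})$ of these constraints determines everything else on the slice.

By (\ref{lapse}), $N>0$ and $LN>0$. Pairing $LN$ with the positive ground state of $L$ shows that the lowest eigenvalue is positive. Thus $L$ is invertible, and $\langle N\rangle=1$ gives
\begin{equation}\label{Nh}
N=\frac{L^{-1}1}{\langle L^{-1}1\rangle},\qquad h=\frac{2\Mpl^2}{3\langle L^{-1}1\rangle}.
\end{equation}
The data therefore fix $N$ and $\tau$.

Next, set the shift to zero. We have $\dot\gamma_{ij}=2N(A_{ij}+H\gamma_{ij})$, and the traceless part of (\ref{Einstein}) is
\begin{equation}
\partial_tA^i{}_j=-3HNA^i{}_j+\left[D^iD_jN-N\mathcal R^i{}_j+\frac{N}{\Mpl^2}\gamma^{ik}T_{kj}\right]^{\rm traceless}.
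\end{equation}
These equations and (\ref{firstlaw}) are affine in $H$ and do not contain $\dot H$. The same holds for the equations of perfect fluids and of canonical scalar or Maxwell fields. Differentiating (\ref{Nh}) thus gives $\dot h=\alpha+\beta H$, where $\alpha$ and $\beta$ depend only on the data. Then (\ref{clock}) determines
\begin{equation}
H=\frac{1-\tau_h\alpha}{3\tau+\tau_h\beta}.
\end{equation}
On the backgrounds (\ref{law}), $\alpha=0$ and the denominator equals $1/H$. It is therefore non-zero on an open set of inhomogeneous data containing them.

No further constraint arises. The last two terms of (\ref{Einstein}) are conserved for any lapse: the normal component of their divergence vanishes by (\ref{rhoq}), and the spatial component is $D_i(q/N)+(q/N)D_i\ln N=0$. The Bianchi identity then expresses the time derivatives of the constraints linearly in the constraints and their spatial derivatives.

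Overall, \textit{on this open set the theory has the same free data as general relativity.} There are two gravitational polarizations and no additional variable, not even a homogeneous one. Unimodular gravity, by comparison, leaves $H$ free.

\subsection{Perturbations around $\Lambda$CDM}

Up to boundary terms, the action can be written exactly as
\begin{equation}\label{split}
S=S_{\rm GR}+\frac{\Mpl^2}{3}\int dt\,d^3x\,N\sqrt\gamma\left(K-\frac{\dot V}{U}\right)^2+S_0 .
\end{equation}
Here $S_{\rm GR}$ is Einstein's action with matter and vacuum energy $\rho_*$, and
\begin{equation}
S_0=\int dt\left[\frac{\Mpl^2\dot V^2}{3U}+(\Tb+\rho_*)U+V\left(\tau\dot{\Tb}-h\dot\tau\right)\right].
\end{equation}
The variations of $S_0$ with respect to $U$ and $V$ are $\rho_*-\reff$ and $q$. Both vanish on the background (\ref{LCDM}).

Consider perturbations with wave number $k\neq0$. They change $U$ and $V$ only at second order, so $S_0$ does not contribute to their quadratic action. A displacement of the slices by $\delta t$ leaves the quadratic part of $S_{\rm GR}$ invariant, and changes $\delta K$ by
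\begin{equation}
\left(3\dot H-\frac{k^2}{a^2}\right)\delta t .
\end{equation}
The coefficient never vanishes, because $\dot H<0$. We can therefore use $\delta K$ and the gauge-invariant variables of general relativity as independent variables. Then $\delta K$ appears only in the square in (\ref{split}), and its equation is $\delta K=0$. The remaining quadratic action is Einstein's, so there is no additional ghost, gradient or tachyonic instability.

The agreement extends one order further. If the first-order perturbation has no homogeneous mode, then $\reff-\rho_*$ and $q$ start at second order. At that order they multiply background tensors in (\ref{Einstein}), and so source only $k=0$. Thus \textit{all modes with $k\neq0$ obey the equations of general relativity through second order.} For given primordial fluctuations, the linear power spectra and tree-level bispectra of these modes are those of $\Lambda$CDM.

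\subsection{Perturbations around other backgrounds}

The perturbations remain regular when $q\neq0$, as in Case 4 or when $h(\tau)$ is not matched to the matter. Tensor modes can be parametrized so that $\sqrt\gamma$ is unchanged. They do not enter (\ref{SX}), and so they travel at the speed of light with the constant Planck mass $\Mpl$.

For scalar modes of a barotropic fluid, write $N=1+\phi$, $\delta\varepsilon=h\delta$ and $J_i=h\,\partial_iv$. Let $\kappa=k/a$ and $\mu^2=3h/(2\Mpl^2)$. The linearization of (\ref{lapse}) gives
\begin{equation}
\phi=-\frac{(1+3c_s^2)\,\mu^2}{3(\kappa^2+\mu^2)}\,\delta .
\end{equation}
Since $\delta K=0$, the continuity and Euler equations are
\begin{equation}
\dot\delta=\kappa^2v-3H\phi,\qquad \dot v=3Hc_s^2v-c_s^2\delta-\phi .
\end{equation}
This closed system has no singular coefficient at any $k$, including at a phantom crossing. At short wavelengths, it describes the usual sound wave. For dust it reduces there to $\ddot\delta+2H\dot\delta=\varepsilon\delta/(2\Mpl^2)$, with the standard Newton constant.

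\section{Isolated systems}

Consider now a localized system, such as a star or a binary, in the Universe of Case 1. We take the slices to be $\mathbb R^3$. The field equations contain the volumes only through the ratios $U/V$ and $\dot V/V$, which we define as limits over large balls. We assume that the fields and their derivatives tend uniformly at spatial infinity to those of a flat Friedmann space-time with the matter of Case 1. The interior fields may be strong.

In (\ref{Keq}), the function $K-3H$ tends to zero at infinity. Since $h>0$, it can have neither a positive maximum nor a negative minimum, so it vanishes. Hence (\ref{Einstein}) holds. The functions $\reff$ and $q$ do not depend on position, and we may evaluate them at infinity. There the fields solve the homogeneous equations, and (\ref{LCDM}) applies. We conclude that
\begin{equation}\label{GR}
\Mpl^2G_{\mu\nu}+\rho_*g_{\mu\nu}=T_{\mu\nu}
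\end{equation}
throughout the foliated region.

Conversely, take a solution of (\ref{GR}) with a constant mean curvature foliation and these asymptotics. It solves our equations, with $\Theta$ and $\tau$ taken from the asymptotic background.

Thus \textit{isolated systems obey the nonlinear Einstein equations exactly, with vacuum energy $\rho_*$, for every $\Lambda$.} Matter couples only to the metric, so all post-Newtonian parameters take their values in general relativity, including the preferred-frame ones. No screening mechanism is needed.

\section{Acceleration without symmetry}

Finally, we show that the rate $H_*$ also governs strongly inhomogeneous universes. Let the slices be three-tori, and let $h(\tau)$ be given by (\ref{model}), with $0<\eeq\leq\infty$. The matter need not match $\eeq$. We require only that, once its vacuum energy is included in $\Lambda$,
\begin{equation}\label{EC}
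\varepsilon\geq0,\qquad \varepsilon+3p\geq0 .
\end{equation}
Consider any solution on an interval starting at $t=0$, and set $\mathcal T=V\tau$. By (\ref{clock}), $\dot{\mathcal T}=V=\mathcal T/\tau$. So $\mathcal T(t)-\mathcal T(0)$ is the four-volume between the two slices.

\subsection{A decreasing quantity}

We start with two observations that are standard for constant mean curvature slices \cite{FM}. The three-torus has no metric of everywhere positive scalar curvature \cite{SY}. If $\Tb$ were negative, (\ref{constraints}) would give $\mathcal R>0$. Hence $\Tb\geq0$. Next, the average of (\ref{lapse}) is
\begin{equation}\label{hav}
h=\frac23\Tb+\frac13\left\langle N\left(2\Mpl^2A^2+\varepsilon+3p\right)\right\rangle\geq\frac23\Tb .
\end{equation}

Now define
\begin{equation}
\mathcal E=\Tb+\int_\tau^{\tau_*}\frac{h(\tilde\tau)}{\tilde\tau}\,d\tilde\tau,\qquad z=\ln\frac{\tau_*}{\tau}>0 .
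\end{equation}
Since $h(\tau)$ is decreasing, (\ref{hav}) gives
\begin{equation}\label{Ebound}
0<\mathcal E\leq\left(\frac32+z\right)h .
\end{equation}
From (\ref{clock}) and (\ref{firstlaw}), we obtain the exact identity
\begin{equation}\label{Edot}
\dot{\mathcal E}=-3Hh-\frac{h\dot\tau}{\tau}=-\frac h\tau=-3H_*e^zh .
\end{equation}
As $e^z\geq1+2z/3$, it follows that $\dot{\mathcal E}\leq-2H_*\mathcal E$. With $\mathcal E_0=\mathcal E(0)$,
\begin{equation}\label{decay}
\mathcal E(t)\leq\mathcal E_0\,e^{-2H_*t}.
\end{equation}

\subsection{The growth of the volume}

By (\ref{Edot}), we may use $\mathcal E$ as an integration variable:
\begin{equation}\label{excess}
\ln\frac{\mathcal T(t)}{\mathcal T(0)}-3H_*t=\int_0^t\left(1-e^{-z}\right)\frac{dt}{\tau}=\int_{\mathcal E(t)}^{\mathcal E_0}\frac{1-e^{-z}}{h}\,d\mathcal E .
\end{equation}
To bound the integrand, put $\eta=h/\rho_*$. For $0<s\leq1$ we have $\varepsilon_0(y/s)\leq s^{-4/3}\varepsilon_0(y)\leq s^{-4/3}h$, so (\ref{model}) implies
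\begin{equation}
e^{-z}\geq\int_0^1\left(1+\eta s^{-4/3}\right)^{-1/2}ds .
\end{equation}
The function under this integral is at least $1-\sqrt\eta\,s^{-2/3}$, and also at least $s^{2/3}(1+\eta)^{-1/2}$. These give, respectively,
\begin{equation}
1-e^{-z}\leq3\sqrt\eta,\qquad z\leq\ln\frac53+\frac\eta2 .
\end{equation}
Using also $1-e^{-z}\leq1$, we find
\begin{equation}
\left(1-e^{-z}\right)^2\left(\frac32+z\right)\leq9\eta\left(\frac32+\ln\frac53\right)+\frac\eta2<20\eta .
\end{equation}
By (\ref{Ebound}), the last integrand in (\ref{excess}) is therefore below $\sqrt{20/(\rho_*\mathcal E)}$. It is also positive. Integrating, we arrive at
\begin{equation}\label{nohair}
0\leq\ln\frac{\mathcal T(t)}{\mathcal T(0)}-3H_*t\leq9\sqrt{\frac{\mathcal E_0}{\rho_*}} .
\end{equation}

Thus \textit{for every $\Lambda$ and every solution on the three-torus satisfying (\ref{EC}), $\mathcal T$ stays within a fixed factor of $e^{3H_*t}$ for as long as the solution exists.} The spatial volume cannot collapse, since $V\geq3H_*\mathcal T(0)e^{3H_*t}$.

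If the solution exists for all $t\geq0$, then $\mathcal Te^{-3H_*t}$ is increasing and bounded, and so it converges. Moreover, (\ref{hav}), (\ref{Edot}) and (\ref{decay}) give
\begin{equation}
\int_t^\infty\left\langle N\left(2\Mpl^2A^2+\varepsilon+3p\right)\right\rangle d\tilde t\leq\frac{\mathcal E_0}{H_*}\,e^{-2H_*t}.
\end{equation}
The shear and the active mass density decay exponentially in this averaged sense.

\section{Discussion}

Hell and Sasaki showed that a constraint can produce acceleration independently of the cosmological constant, but ordinary gravity was lost along with the vacuum energy. We have shown that this loss can be avoided with minimally coupled matter and with no new degree of freedom. The action (\ref{action}) with (\ref{model}) reproduces the $\Lambda$CDM background, its inhomogeneous perturbations through second order, and the nonlinear gravity of isolated systems. Its de Sitter rate also controls arbitrarily large inhomogeneities on the torus. The classification in Section 3.2 explains why a law $H^2\propto\varepsilon+p$ has no action of the kind considered there, and what must replace it.

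The construction has costs. It uses a preferred foliation, and so lies outside the class of Riemann-tensor couplings proposed in \cite{HS}. The scale $\rho_*$ is a parameter, like $m^2/\xi$ there. It is insensitive to the vacuum energy, but its size is not explained. Exact agreement with a given thermal history requires a matching function $h(\tau)$, although Case 2 shows that the error without matching is modest. The coefficient of $K^2$ is tied to $\Mpl^2$, and we have not studied this relation under quantum corrections.

Several questions remain open. We have not proved an existence theorem for general initial data, and (\ref{nohair}) is an estimate on the interval of existence. Our analysis does not cover regions inside black holes that the foliation fails to reach, or solutions that would require $h\leq0$, such as positively curved universes at late times. Finally, the constraint (\ref{clock}) involves the time derivative of the enthalpy. Matter with a rapidly oscillating pressure, such as a coherent scalar field, will therefore not behave as it does in general relativity. This makes reheating and axion-like dark matter natural places to test the theory.

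\end{document}
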